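\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
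\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\oW}{\overline W}
\newcommand{\Prism}{\Delta}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\fgu}{\mathrm{fgu}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\dq}{\mathord{/\mkern-6mu/}}

\title[Prismatic Riemann--Hilbert for arbitrary models]{A prismatic Riemann--Hilbert correspondence for arbitrary formal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finitely generated unit Laurent crystals on an fs log $p$-adic formal scheme of finite type over $\cO_K$ are antiequivalent to constructible $p$-Kummer sheaves on its generic fiber, assuming only that the generic fiber is log smooth. The prime $p$, the ramification of $K$ and the singularities of the special fiber are arbitrary. This extends a theorem of Pentland for odd $p$ and smooth formal schemes over cyclotomic bases, and it covers semistable pairs. We show by example that the hypothesis on the generic fiber cannot be dropped.
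\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Emerton and Kisin \cite{EK} classified constructible $\Fp$-sheaves on a smooth variety of characteristic $p$ by finitely generated unit Frobenius modules. The case of local systems is Katz's theorem, on which the prismatic descriptions of $p$-adic local systems in \cite{BS2,KY,IKY} are built. Pentland \cite{Pen} recently carried the constructible theory over to mixed characteristic. For odd $p$, and a smooth formal scheme over $W(k)[\zeta_{p^\ell}]$ with a horizontal normal crossings divisor, he identified finitely generated unit Laurent crystals with $p$-Kummer sheaves constructible along the divisor. He singles out semistable pairs over a $p$-adic field as the case needed to reach general stratifications by alterations. He also records an obstruction to his method over a general ramified base, even for smooth formal schemes \cite[Introduction and Remark 5.34]{Pen}.

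In this article we remove the hypotheses on the prime, the base and the model.

Let $p$ be any prime, and let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Let $X$ be a quasicompact fs log $p$-adic formal scheme, topologically of finite type over $\cO_K$, with log adic generic fiber $Y$. We stratify $Y$ by the rank of $\overline{\mathcal M}{}^{\gp}_Y$. A Kummer-\'etale complex is \emph{$p$-Kummer} if the prime-to-$p$ part of log inertia acts trivially on its cohomology stalks. Write $\cS(Y,\Fp)$ for the category of bounded $p$-Kummer complexes which are lisse on the strata. Write $\cS(Y,\Z_p)$ for the derived $p$-complete pro-Kummer-\'etale complexes whose reduction lies in $\cS(Y,\Fp)$. Finally, $D_{\fgu}(X)$ is the category of finitely generated unit Laurent crystals (Definition \ref{def:fgu}).

\begin{maintheorem}[Theorem \ref{thm:main}, Proposition \ref{prop:perverse}]\label{thm:A}
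Suppose that $Y$ is log smooth over $K$. Then \'etale realization is a symmetric monoidal equivalence
\[T_{\et}\colon D_{\fgu}(X)^{\op}\xrightarrow{\ \sim\ }\cS(Y,\Z_p).\]
If $Y$ is smooth of pure dimension, with log structure given by a normal crossings divisor, then $T_{\et}[\dim Y]$ identifies the standard $t$-structure with the $p^+$-perverse one.
\end{maintheorem}

Nothing is assumed about the special fiber of $X$ or about the log structure along it, and $Y$ may have toric singularities. In particular $D_{\fgu}(X)$ depends only on $Y$.

Our definition of $D_{\fgu}(X)$ involves two conventions. We impose finite generation locally on $X$, as in \cite{EK}. We also take crystals on the log prismatic stack rather than on the site of bounded prisms, as is customary for schemes which are not local complete intersections. For complete intersections the stack and the site give the same category.

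\begin{maintheorem}[Appendix \ref{app}]\label{thm:B}
Let $P$ be an fs monoid with $P^{\gp}$ free, and let $X=\Spf W(k)\langle P\rangle/(f_1,\dots,f_c)$ with chart $P$, where $(p,f_1,\dots,f_c)$ is a regular sequence. Then $D_{\fgu}(X)$ is the category of finitely generated unit Laurent crystals on the absolute log prismatic site of $X$, as defined in \cite[Definition 4.3]{Pen}.
\end{maintheorem}

Smooth and semistable pairs over any $\cO_K$ are \'etale locally of this form. In the setting of \cite{Pen}, the site-theoretic category satisfies strict \'etale descent \cite[Theorem 4.14, Corollary 5.33]{Pen}, so neither convention changes it. Thus Theorem \ref{thm:A} contains \cite[Theorem A]{Pen}.

The correspondence for local systems needs no smoothness at all \cite{IKY}, and one might hope for the same here. That is false.

\begin{maintheorem}[Section \ref{sec:counter}]\label{thm:C}
Let $X$ be either $\Spf W(k)$ with the chart $\N\to W(k)$, $1\mapsto0$, or $\Spf W(k)\langle x\rangle$ with the chart $\N^2\to W(k)\langle x\rangle$ sending both generators to $x$. Then $T_{\et}$ kills a nonzero object of $D_{\fgu}(X)$.
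\end{maintheorem}

Both examples fall under Theorem \ref{thm:B}, so the failure is not caused by our conventions. We do not determine $D_{\fgu}(X)$ when $Y$ is not log smooth, and we do not treat pushforwards.

\textbf{Related work}. The closest work is \cite{Pen}, from which we take the statement and several ideas. These are the use of orbits to prove constructibility \cite[Lemma 4.26]{Pen}, the use of prime-to-$p$ Kummer covers together with L\"utkebohmert's extension theorem \cite{Lut}, and the observation that log inertia kills the cohomology of polar parts \cite[Lemma 5.26]{Pen}. The obstruction over ramified bases is the lack of a good integral subring of Fontaine's ring $\mathbf A_K$; see \cite{Wat}.

We rely on the correspondence of Bhatt and Lurie for arbitrary $\Fp$-algebras \cite{BL1}, and on the Witt vector description of prismatization \cite{BL2,Dri}. Our charts are imperfect period rings of the kind studied in \cite{KL}. The retraction in \S\ref{sec:retract} is a logarithmic form of the tubular neighborhoods of Kiehl \cite{Kie} and Elkik \cite{Elk}. A Frobenius perfection of the prismatization also appears, with rational coefficients, in \cite{ALRS}.

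\textbf{Overview of the proofs}. By \cite{BL1}, a finitely generated unit crystal is a compatible family of constructible sheaves on the schemes $\Spec (A/p)[1/I]$. So only the reduction of the prismatic stack modulo $p$ matters, and only up to Frobenius. This lets us avoid looking for a Noetherian prism over $X$.

In \S\ref{sec:model} we show that after inverting Frobenius the stack no longer sees $p$-torsion in $X$, and that a condition of the form $p^l\mid f$ is cut out by finitely many equations. As a result, a tube $\{|f_i|\le|p|^l\}$ in a toric variety over $W(k)[1/p]$ has a Noetherian chart. On the other hand, log smoothness makes $Y$ locally a retract of a tube. For instance, $\Spa K$ is a retract of a union of small discs in $\mathbf G_m$. A retract of an equivalence is an equivalence, so only tubes remain.

For a tube we compare generators. We use local systems on \emph{closed} strata, which are insensitive to completed perfection. Purity, on both sides, reduces maps between generators to maps between local systems. This replaces the decompletion estimates of \cite{Pen}. Riemann's extension theorem on the chart then shows that these objects generate after a prime-to-$p$ Kummer cover.

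\textbf{Notation}. Categories are $\infty$-categories, and large limits are formed after fixing a cutoff cardinal. We write $M\dq f$ for the cone of $f$, and $D_{\lis}$ for bounded lisse $\Fp$-complexes. Put $W=W(k)$. We regard $X$ as a formal scheme over $W$. Since $K/W[1/p]$ is finite \'etale, $K$ plays no further role. A chart $P$ is always fs, with $P^{\gp}$ free on a basis $e_1,\dots,e_n$. We put $\A_P=\Spf W\langle P\rangle$ and write $\chi^m$ for its monomials. Kummer-\'etale sites are as in \cite{DLLZ}.

\section{Finitely generated unit Laurent crystals}

\subsection{Unit modules}

Let $\mathcal A$ be a $p$-complete ring with a Frobenius lift $\varphi$, and let $\mathcal A\langle\phi\rangle$ be the $p$-completed twisted polynomial ring. Then $D_{\fgu}(\mathcal A)$ consists of the perfect $\mathcal A\langle\phi\rangle$-complexes $M$ for which $\varphi^*M\to M$ is an isomorphism.

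Each category with $\Z_p$-coefficients in this article has the following form. It consists of the derived $p$-complete objects of an ambient category (of modules, sheaves, or compatible families of these) whose reduction modulo $p$ lies in a given thick subcategory. For unit modules see \cite[Remark 4.4]{Pen}. We use a variant of \cite[Lemma 2.3]{Pen}.

\begin{lemma}\label{lem:nak}
Let $T$ be an exact functor between two such categories, compatible with reduction modulo $p$ and with restriction of scalars from $\Fp$. If $T$ is an equivalence with $\Fp$-coefficients, then it is an equivalence.
\end{lemma}

\begin{proof}
Full faithfulness follows from derived Nakayama. The essential image is closed under cones and contains the $\Fp$-objects. So for $M'$ in the target, the tower $\{M'\dq p^r\}$ is the image of a tower $\{M_r\}$. The pro-object $\{M_r\dq p\}$ is constant with value $M_1$, because this holds after applying $T$. Hence $M=\lim M_r$ satisfies $M\dq p\simeq M_1$ and lies in the source. The map $TM\to M'$ is an isomorphism modulo $p$, and so an isomorphism.
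\end{proof}

\begin{theorem}[Bhatt--Lurie, Pentland]\label{thm:BL}
For every $\Fp$-algebra $B$, the solution functor is an equivalence $\Sol\colon D_{\fgu}(B)^{\op}\simeq D^b_c(\Spec B,\Fp)$. If $\mathcal A$ is $p$-torsionfree with $\mathcal A/p=B$, then
\[D_{\fgu}(\mathcal A)^{\op}\simeq D_{\fgu}(W(B_{\perf}))^{\op}\simeq D^b_c(\Spec B,\Z_p).\]
These equivalences are symmetric monoidal and commute with base change.
\end{theorem}

\begin{proof}
The first equivalence is \cite[Theorem 11.4.4]{BL1}, and the last is \cite[Theorem 2.6]{Pen}. The middle one holds modulo $p$ by topological invariance of the \'etale site, so Lemma \ref{lem:nak} applies.
\end{proof}

\subsection{The log prismatic stack}\label{sec:points}

A \emph{test ring} is an $\Fp$-algebra $S$ together with a principal ideal $J=(\varpi)$ for which $S$ is derived complete. Morphisms must satisfy $JS'=J'$. Put $B_S=S[1/\varpi]$ and $Z_S=\Spec B_S$.

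Let $X=\Spf R$ have a chart $P$. We write $X^\Prism(S)$ for the space of maps from $\Spf S$ to Olsson's log prismatic stack of $X$ \cite[Definition A.1]{Pen} whose Cartier--Witt divisor is orientable and cuts out $J$. We call these \emph{points}. The toric stack of $P$ is \'etale over the stack of log structures, so a point amounts to the following data.
\begin{enumerate}
\item[(a)] A $k$-algebra structure on $S$, and a map $I\to W(S)$ isomorphic to multiplication by a Witt vector $d=(\varpi,d_1,\dots)$, where $\varpi$ generates $J$ and $d_1\in S^\times$. Put $\oW=W(S)\dq I$.
\item[(b)] Homomorphisms $t\colon P\to(S,\cdot)$ and $\lambda\colon P^{\gp}\to\oW{}^\times$, taken in the groupoid quotient by the action $(t,\lambda)\mapsto(\mu t,[\mu]^{-1}\lambda)$ of $\mu\in\Hom(P^{\gp},S^\times)$.
\item[(c)] An extension to $R$ of the map of animated rings $x\colon W\langle P\rangle\to\oW$, $\chi^m\mapsto\lambda_m[t_m]$.
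\end{enumerate}
An orientable strict log prism $(A,I)$ over $X$ gives a point with $S=A/p$, through the $\delta$-map $A\to W(A/p)$.

Call $X$ \emph{small} if it admits a strict closed immersion into some $\A_P$. Small affines form a basis of the \'etale site of any $X$ as in the introduction. Indeed, near any point one of $a$ and $1+a$ is a unit, so $R$ is locally generated by units, and these can be added to the chart.

\begin{definition}\label{def:fgu}
For small $X$ put
\[D_{\fgu}(X)=\lim_{S,\ s\in X^\Prism(S)}D_{\fgu}\bigl(W(B_{S,\perf})\bigr).\]
In general, $D_{\fgu}(X)$ is the limit of $D_{\fgu}(X')$ over small $X'$ \'etale over $X$.
\end{definition}

For any functor $\cG$ from test rings to spaces, and $\Lambda\in\{\Fp,\Z_p\}$, put
\[\cC(\cG,\Lambda)=\lim_{S,\ s\in\cG(S)}D^b_c(Z_S,\Lambda).\]
Theorem \ref{thm:BL} gives $D_{\fgu}(X)^{\op}\simeq\cC(X^\Prism,\Z_p)$ for small $X$. We omit $\Lambda$ when it is $\Fp$.

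For a face $F\subset P$, let $\overline Z_{S,F}\subset Z_S$ be the locus where $t_m=0$ for all $m\notin F$. Let $Z_{S,F}$ be its open subset where $t_m\ne0$ for all $m\in F$. We denote their inclusions into $Z_S$ by $i_F$ and $j_F$. We use the same notation for the strata of generic fibers, which carry the induced log structures.

\subsection{The Kummer-\'etale realization}

The site $Y_{\mathrm{prok}\et}$ has a basis of log affinoid perfectoids $V$ on which the chart has compatible $p$-power roots \cite[\S5.3]{DLLZ}. Let $\Spa(C,C^+)$ be the associated perfectoid space. The roots define a point $s_V\in X^\Prism(C^{\flat+})$ with $I=\ker\theta$, $t_m=m^\flat$ and $\lambda=1$. Changing the roots or the chart changes $s_V$ by a canonical isomorphism as in (b).

Given $\cF\in\cC(X^\Prism,\Lambda)$, we pull $\cF_{s_V}$ back along
\[(Y_{\mathrm{prok}\et})_{/V}\longrightarrow\Spa(C,C^+)_{\et}=\Spa(C^\flat,C^{\flat+})_{\et}\longrightarrow(\Spec C^\flat)_{\et},\]
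doing so modulo each power of $p$ when $\Lambda=\Z_p$. These pullbacks glue to a complex $T\cF$ on $Y_{\mathrm{prok}\et}$. The functor $T$ is symmetric monoidal, and it commutes with strict pullback and with extension by zero from strata.

We put $T_{\et}=T\circ\Sol$. The sections of $T\cF$ over $V$ are $R\Gamma(\Spec C^\flat,\cF_{s_V})$, by the comparison of algebraic and analytic cohomology used in \cite[Lemma 4.30]{Pen}. So $T_{\et}$ is the functor of \cite[Definition 4.20]{Pen}.

\subsection{Changing the model}\label{sec:model}

Let $S[J]$ be the annihilator of $J$. Define an endofunctor of test rings by $\tau(S,J)=(S/S[J],J^p)$. The map $a\mapsto a^p$ induces a natural morphism $\eta\colon S\to\tau S$, and $\tau\eta=\eta\tau$. Put $\cG^\infty=\colim_r\cG\circ\tau^r$.

\begin{lemma}\label{lem:tau}
Restriction $\cC(\cG^\infty,\Lambda)\to\cC(\cG,\Lambda)$ is an equivalence.
\end{lemma}

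\begin{proof}
Since $\cC$ turns colimits into limits, it suffices to treat $\cG\to\cG\tau$. Between the categories of points there are functors $(S,s)\mapsto(S,\eta s)$ and $(S,s)\mapsto(\tau S,s)$ in the two directions. As $\tau\eta=\eta\tau$, each composite receives a natural transformation from the identity, lying over $\eta$. The map $Z_{\tau S}\to Z_S$ is the absolute Frobenius, so it induces an equivalence on $D^b_c$. Hence the two functors induce inverse equivalences on limits.
\end{proof}

The map $\eta$ is an isomorphism for the rings $C^{\flat+}$ above, so Lemma \ref{lem:tau} is compatible with $T$.

Fix a point $s\in X^\Prism(S)$. The ring $S_\infty=\colim\tau^rS$ is the image of $S_{\perf}$ in $B_{S,\perf}$. Put $\oW_r=W(\tau^rS)\dq I$ and $\oW_\infty=\colim\oW_r$, where $I$ also denotes its base changes.

\begin{lemma}\label{lem:flat}
The ring $\oW_\infty\dq p^l=W_l(S_\infty)/I$ is discrete for all $l\geq1$. The map $\oW_\infty\to\oW_\infty[1/p]$ is injective on $\pi_0$ and bijective on higher homotopy groups.
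\end{lemma}

\begin{proof}
Frobenius is bijective on $\colim W(\tau^rS)$. So this ring is $p$-torsionfree, and its reduction modulo $p^l$ is $W_l(S_\infty)$. Since $S_\infty$ has no $\varpi$-torsion, $d$ is a nonzerodivisor on $W_l(S_\infty)$. This proves the first claim. The second follows from the long exact sequence for multiplication by $p$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $X=\Spf R$, and let $R_1$ be a finitely generated $R$-algebra with $R_1[1/p]=R[1/p]$. Give $X_1=\Spf\widehat R_1$ the induced log structure. Then $X_1^{\Prism,\infty}\to X^{\Prism,\infty}$ is a monomorphism. A point lies in its image if and only if $x[1/p]$ carries $R_1$ into $\pi_0\oW_\infty$. In particular, the map is an isomorphism when $R_1=R/R[p^\infty]$.
\end{proposition}

\begin{proof}
The $\oW_r$ are derived $p$-complete, so by (c) the fiber over a point is $\colim_r\Map_R(R_1,\oW_r)$. The $\oW_r$ are $1$-truncated, and $R_1$ is almost of finite presentation over the Noetherian ring $R$. So the fiber is $\Map_R(R_1,\oW_\infty)$. By Lemma \ref{lem:flat}, this is the union of those components of $\Map_R(R_1,\oW_\infty[1/p])$ which land in $\pi_0\oW_\infty$. The last mapping space is contractible because $R_1[1/p]=R[1/p]$.
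\end{proof}

\section{Tubes}

Put $Q=W\langle P\rangle$, and fix $f_1,\dots,f_c\in Q$ and $l\ge1$. Let $Q_l$ be the $p$-completion of $Q[f_1/p^l,\dots,f_c/p^l]\subset Q[1/p]$. Its generic fiber is the \emph{tube}
\[U=\{|f_1|,\dots,|f_c|\le|p|^l\}\subset\A_{P,\eta}.\]
Let $\fT(S)$ be the space of points of $\A_P^\Prism(S)$ equipped with a nullhomotopy of each $x(f_i)$ in $W_l(S)\dq I$.

By Lemma \ref{lem:flat}, $\fT^\infty$ is the subfunctor of $\A_P^{\Prism,\infty}$ on which every $x(f_i)$ lies in $p^l\pi_0\oW_\infty$. By Proposition \ref{prop:model}, so is $(\Spf Q_l)^{\Prism,\infty}$. Lemma \ref{lem:tau} therefore gives an equivalence, compatible with $T$,
\begin{equation}\label{eq:tube}
\cC((\Spf Q_l)^\Prism)\simeq\cC(\fT).
\end{equation}
In this section we show that every small $X$ with log smooth generic fiber is, up to $p$-torsion, a retract of some $\Spf Q_l$, and that $\fT$ has a Noetherian chart.

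\subsection{The retraction}\label{sec:retract}

\begin{proposition}\label{prop:retract}
Let $\fa=(f_1,\dots,f_c)$. Suppose that $R=Q/\fa$ is $p$-torsionfree and that $X=\Spf R$ has log smooth generic fiber. For $l\gg0$, the map $X\to\Spf Q_l$ given by $f_i/p^l\mapsto0$ has a strict retraction.
\end{proposition}

\begin{proof}
Let $\partial_j$ be the derivation of $Q$ which multiplies $\chi^m$ by the $j$th coordinate of $m$. By log smoothness \cite[\S3.3]{DLLZ}, the conormal map $(\partial_j)\colon(\fa/\fa^2)[1/p]\to R[1/p]^n$ is split injective. Hence there are $h_1,\dots,h_n\in\fa[1/p]$ and $b\ge0$ such that
\[p^bh_j\in\fa,\qquad p^b\Bigl(f_i+\sum_jh_j\partial_jf_i\Bigr)\in\fa^2.\]
Take $l>2b$. For $u\in\Hom(P^{\gp},Q_l^\times)$, let $g\mapsto g^u$ be the map $Q\to Q_l$ sending $\chi^m$ to $u_m\chi^m$.

Suppose $\fa^u\subset p^vQ_l$ with $v\ge l$, as holds for $u=1$ and $v=l$. Then $h_j^u\in p^{v-b}Q_l$, and we define $u'$ by $u'_{e_j}=u_{e_j}(1+h_j^u)$. Taylor's formula gives
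\[f_i^{u'}\equiv\Bigl(f_i+\sum_jh_j\partial_jf_i\Bigr)^u\equiv0\pmod{p^{2v-2b}}.\]
Since $2v-2b>v$, iteration from $u=1$ converges to some $u$ with $\fa^u=0$. Every correction $h_j^u$ maps to zero in $R$, so $u$ maps to $1$. Then $g\mapsto g^u$ is a section $R\to Q_l$. It multiplies the chart by units, so it defines a strict retraction.
\end{proof}

\subsection{A Noetherian chart}

\begin{lemma}\label{lem:free}
Let $S$ and $d$ be as in (a), and let $g$ be a nonconstant monic polynomial over $W(S)$. The functor
\[S''\longmapsto\{(a,z)\in S''\times W(S''):g([a])=dz\}\]
on test rings over $S$ is corepresented by some $S'$. As a module, $S'$ is the derived completion of a free $S$-module with a basis containing $1$.
\end{lemma}

\begin{proof}
Let $h_0,h_1,\ldots\in S[a,z_0,z_1,\dots]$ be the Witt components of $dz-g([a])$. Let $S'$ be the derived completion of the derived quotient by the $h_i$. Modulo $\varpi$ we have $d=\mathsf V(u)$ for a unit $u$, and so $dz=\mathsf V(u\,\mathsf Fz)$. Thus, modulo $\varpi$, the element $-h_0$ is a monic polynomial in $a$. For $i\ge1$, the element $h_i$ is a unit times $z_{i-1}^p$ plus a polynomial in $a,z_0,\dots,z_{i-2}$.

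It follows that $S'\otimes^L_SS/\varpi$ is free on the monomials $a^\alpha\prod z_i^{\beta_i}$ with $\alpha<\deg g$ and $\beta_i<p$. So $S'$ is the derived completion of the free module on these monomials. It is discrete, because the $\varpi$-adic Tate module of $\bigoplus S$ embeds in that of $\prod S$, which is zero.
\end{proof}

Call a map of functors on test rings a \emph{free cover} if its fibers are corepresented by maps $S\to S'$ with the module structure just described. An $S$-linear retraction $S'\to S$ contracts the augmented \v Cech complex $S\to S'^\bullet$. Hence
\begin{equation}\label{eq:descent}
M\simeq\Tot(M\otimes_SS'^\bullet)
\end{equation}
for every complex $M$ of $S$-modules. For a module $M$ this also holds with underived tensor products. Consequently, if a family of modules indexed by the points of the target is compatible with base change, its limit can be computed on the \v Cech nerve of a free cover.

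Put $S_0=k[[\pi]]\langle P\rangle$, $\epsilon=1+\pi$ and $\xi=1+[\epsilon]+\dots+[\epsilon]^{p-1}$. Let $s_0\in\A_P^\Prism(S_0)$ be the point with $d=\xi$, $t_m=\chi^m$ and $\lambda=1$. For a point $s$ over $S$, lift $\lambda_{e_j}$ to $\tilde\lambda_j\in W(S)$. A map $s_0\to s$ is then a solution in $S$ and $W(S)$ of
\begin{equation}\label{eq:cover}
1+[\epsilon]+\dots+[\epsilon]^{p-1}=dz,\qquad[\mu_j]-\tilde\lambda_j=dz_j\quad(1\le j\le n).
\end{equation}
Here $z$ and the $\mu_j$ are automatically units, as one checks modulo the radical of $J$. By Lemma \ref{lem:free}, $s_0$ is a free cover of $\A_P^\Prism$. Its base change to $\fT$ is corepresented by a point $s^0$. The ring $S^0$ of $s^0$ is obtained from $S_0$ by adjoining solutions $y_i\in W_l$ of $\xi y_i=x(f_i)$ and completing.

Let $s^\bullet$ be the \v Cech nerve of $s^0$ in $\fT$, and put $B^q=B_{S^q}$ and $Z^q=\Spec B^q$. Put
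\[\cC^\bullet=\lim_{[q]}D^b_c(Z^q,\Fp).\]
Let $U_\infty\to U$ be the pro-Kummer-\'etale cover which adjoins $\mu_{p^\infty}$ and all $p$-power roots of $P$. It is a torsor under $\Gamma=\Hom(P^{\gp},\Z_p(1))\rtimes\Z_p^\times$.

\begin{proposition}\label{prop:chart}
\begin{enumerate}
\item $\Spa B^0$ is an affinoid subdomain of $\Spa k((\pi))\langle P\rangle$. Through each vertex, $B^q$ is a Banach $B^0$-module with an orthonormal basis, and in particular is flat.
\item The completed perfection of $\Spa B^\bullet$ is the tilt of the \v Cech nerve $\Gamma^\bullet\times U_\infty$, compatibly with strata. More generally, the cover \eqref{eq:cover} of any point becomes a $\Gamma$-torsor on completed perfections of the rings $B_S$.
\item Evaluation $\cC(\fT)\to\cC^\bullet$ is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After inverting $\pi$, the equations say $y_i=x(f_i)/\xi$. So $\Spa B^0$ is the locus where the first $l$ Witt components of each $x(f_i)/\xi$ have absolute value at most $1$. The second claim holds because $S^q$ is a completed free module over the Noetherian ring $S^0$.

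(2) Over an affinoid perfectoid of characteristic $p$, the equations \eqref{eq:cover} say that $\epsilon^\sharp$ is a root of the $p$th cyclotomic polynomial and that $\mu_j^\sharp=\lambda_{e_j}$. So a solution is a compatible system of primitive $p$-power roots of unity, together with compatible $p$-power roots of the $\lambda_{e_j}$. These form a $\Gamma$-torsor. The completed perfection of $B_{S_0}$ is the tilt of the corresponding tower over $\A_{P,\eta}$. The condition defining $\fT$ becomes $|f_i|\le|p|^l$ on the untilt, which cuts out $U_\infty$.

(3) Let $S\to S'$ be the cover of a point, and let $M,M'\in D_{\fgu}(B_S)$. By \eqref{eq:descent},
\[\RHom_{B_S[\phi]}(M',M)\simeq\Tot\RHom_{B_S[\phi]}(M',M\otimes^L_SS'^\bullet).\]
By Theorem \ref{thm:BL}, maps between constructible complexes therefore satisfy descent along the cover. Now take the limit over all points.
\end{proof}

By (2), the functor $T$ extends to $\cC^\bullet$: one pulls back to the \'etale site of $\Gamma^\bullet\times U_\infty$ and descends to $U$.

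\section{The main equivalence}

We fix a tube and use $\Fp$-coefficients. Our aim is the following result, from which Theorem \ref{thm:A} will follow formally.

\begin{theorem}\label{thm:tube}
The functor $T$ takes values in $\cS(U,\Fp)$, and both functors $\cC(\fT)\to\cC^\bullet\to\cS(U,\Fp)$ are equivalences.
\end{theorem}

For $a\ge1$, let $U_a\to U$ be the finite Kummer-\'etale cover which adjoins $\mu_a$ and $\frac1aP$. The letter $N$ always denotes an integer prime to $p$. Then $U_N$ is the tube defined by the same $f_i$ and $l$ for the field $k(\mu_N)$ and the monoid $\frac1NP$. We refer to it, and to the corresponding $\fT_N$ and $\cC^\bullet_N$, as \emph{level $N$}.

\subsection{Local systems on closed strata}

Let $\overline\fT_F\subset\fT$ consist of the points with $t_m=0$ for all $m\notin F$. Every point of $\fT$ has a universal quotient in $\overline\fT_F$. So a lisse object $L$ of $\cC(\overline\fT_F)$ is a compatible family on the schemes $\overline Z_{S,F}$, and it defines $i_{F*}L\in\cC(\fT)$. The next lemma is the correspondence of \cite{BS2,IKY} in our coordinates.

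\begin{lemma}\label{lem:lisse}
The functor $T$ is an equivalence from lisse objects of $\cC(\overline\fT_F)$ to $p$-Kummer lisse complexes on $\overline U_F$.
\end{lemma}

\begin{proof}
Let $\overline U_{\infty,F}$ be the perfectoid space underlying the preimage of $\overline U_F$ in $U_\infty$. We identify both sides with $\lim D_{\lis}(\Gamma^\bullet\times\overline U_{\infty,F})$.

For any test ring, $D_{\lis}(Z_S)$ is unchanged when $S$ is replaced by its completed perfection. It then agrees with $D_{\lis}$ of the associated affinoid perfectoid space, and this satisfies $v$-descent \cite[\S3]{BS2}. Proposition \ref{prop:chart}(2) now gives the claim for the source.

For the target, use descent along $U_\infty\to U$. The log inertia groups upstairs are the prime-to-$p$ parts of those downstairs, so they have no higher cohomology with $\Fp$-coefficients. Hence pullback from the \'etale site of the underlying perfectoid space is fully faithful on lisse complexes, with image the $p$-Kummer ones.
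\end{proof}

\subsection{Purity}

We recall two results on covers.
\begin{itemize}
\item On a normal rigid space, restriction to the complement of a nowhere dense closed analytic subset is fully faithful on finite normal covers. In characteristic $0$, every finite \'etale cover of the complement extends to such a cover. See \cite[Theorem 1.6]{Han}, which builds on \cite{Lut}.
\item On a log regular scheme of characteristic $0$, every finite \'etale cover of the locus where the log structure is trivial extends to a finite Kummer-\'etale cover \cite[Theorem 7.6]{Ill}.
\end{itemize}

\begin{lemma}\label{lem:etpure}
Let $j\colon U_F\to\overline U_F$ be the inclusion, and work on Kummer-\'etale sites.
\begin{enumerate}
\item If $L$ is a local system on $\overline U_F$, then $L\simeq Rj_*j^*L$.
\item If $L$ is a local system on $U_F$, then $j_*L$ is a local system. Its pullback to level $N$ is $p$-Kummer for all sufficiently divisible $N$.
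\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $L=\Fp$. The higher direct images of $\Fp$ from a Kummer-\'etale site to the \'etale site are twisted exterior powers of $\overline{\mathcal M}{}^{\gp}/p$ \cite[\S4.4]{DLLZ}. They die on passing from $U_a$ to $U_{pa}$. So a stalk of $R^qj_*\Fp$ is the colimit over $a$ of the stalks of the \emph{\'etale} direct images along $U_{a,F}\to\overline U_{a,F}$.

The reduced space $\overline U_{a,F}$ is open in the analytification of the toric variety of $\frac1aF$. In characteristic $0$, higher direct images of constructible sheaves commute with analytification \cite[Theorem 3.8.1]{Hub}. So on the stratum of a face $H\subset F$ these stalks are
\[\textstyle\bigwedge^q\bigl((\frac1aF^{\gp}/\frac1aH^{\gp})\otimes\Fp(-1)\bigr);\]
see \cite[\S7]{Ill}. For $q>0$ they also die on passing from $a$ to $pa$.

(2) For suitable $a$, log inertia acts trivially on the pullback of $L$ to $U_{a,F}$, which is therefore an \'etale local system. The cover trivializing it extends to a finite normal cover of the reduced affinoid $\overline U_{a,F}$. The spectrum of this affinoid is log regular for the chart $\frac1aF$, so the extension is Kummer-\'etale. It becomes \'etale after replacing $a$ by a multiple. Thus the pullback of $L$ extends to an \'etale local system on $\overline U_{a,F}$, which by (1) is the pullback of $j_*L$. Now take $N$ divisible by the prime-to-$p$ part of $a$.
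\end{proof}

The corresponding statement for crystals comes from the action of log inertia on polar parts.

\begin{lemma}\label{lem:cryspure}
Let $H\subsetneq G$ be faces, and let $L$ and $L'$ be local systems on $\overline\fT_H$ and $\overline\fT_G$. Then $\RHom(j_{H!}j_H^*i_{H*}L,\,i_{G*}L')=0$.
\end{lemma}

\begin{proof}
Let $j\colon Z^\bullet_H\to\overline Z{}^\bullet_G$ be the immersion, and put $E=L^\vee\otimes L'$ on $\overline\fT_H$. By Proposition \ref{prop:chart}(3), the complex in question is $\Tot R\Gamma(Z_H^\bullet,E\otimes j^!\Fp)$. By the Artin--Schreier sequence, it suffices to prove vanishing with $j^!\cO$ in place of $j^!\Fp$.

\emph{Step 1: reduction to a nonzero weight.} Put $G'=G+H^{\gp}$. Let $m_1,\dots,m_e$ generate the ideal $G\smallsetminus H$ of $G$, so that $e\ge1$. Consider the $P^{\gp}$-graded complex
\[C=\bigotimes_{i=1}^e\bigl(k[G']\to k[G'][\chi^{-m_i}]\bigr),\]
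the tensor product being over $k[G']$. It computes local cohomology, so $j^!\cO=\cO\otimes_{k[G]}C$. The grading supplies the simplicial structure. By Proposition \ref{prop:chart}(1), each $\overline Z{}^q_G$ is flat over $k[G]$.

In any degree $w\in H^{\gp}$, the complex $C$ is the augmented cochain complex of a simplex, and so is acyclic. Filter the cohomology of $C$ by the annihilators of the powers of $(\chi^{m_1},\dots,\chi^{m_e})$. This filtration is exhaustive. Its quotients are graded $k[H^{\gp}]$-modules, hence direct sums of shifts $k[H^{\gp}](w)$ with $w\notin H^{\gp}$.

Totalization commutes with filtered colimits of complexes in nonnegative degrees, so we may treat a single such $w$. Let $\cO(w)$ be the line bundle on which $\mu$ in (b) acts through the character $w$. For a point $s$ of $\overline\fT_H$ over $S$, put
\[\cN(s)=\Gamma(Z_{S,H},E\otimes\cO(w)).\]
These modules are compatible with base change. By \eqref{eq:descent}, what we must show is $\lim_s\cN(s)=0$.

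\emph{Step 2: the action of inertia.} The first equation in \eqref{eq:cover} by itself defines a free cover of $\overline\fT_H$. So it suffices to prove that the limit of $\cN$ vanishes over each term of the \v Cech nerve of that cover. Every point of such a term comes with a natural element $\epsilon$ satisfying this equation.

The group $P^{\gp}/H^{\gp}$ is torsionfree, so there is $\gamma\colon P^{\gp}/H^{\gp}\to\Z$ with $\gamma(w)\ne0$. Put $\mu=\epsilon^{p\gamma}$. Then $\mu t=t$, because $t$ vanishes outside $H$. Also $[\mu_m]-1$ is canonically divisible by $\xi$, since $[\epsilon]^p-1=([\epsilon]-1)\xi$. The map $x$ depends only on $t|_H$ and $\lambda|_{H^{\gp}}$, which are unaffected. Hence $\mu$ defines an automorphism of each point, lying over the identity of $S$ and natural in the point.

The rank of $E$ is bounded, as one sees on the chart. So some power of this automorphism acts trivially on $E$. That power acts on $\cN$ as multiplication by $\epsilon^v$ for a nonzero integer $v$. A natural automorphism of the identity functor of an index category acts trivially on any limit over it. Thus $\epsilon^v-1$ acts by zero on $\lim\cN$. But $\epsilon^v-1$ is a unit times a power of $\epsilon-1$, so it is invertible in every $B_S$. The limit therefore vanishes.
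\end{proof}

Let $\cC_0\subset\cC(\fT)$ be the stable subcategory generated by the objects $i_{F*}L$, where $F$ is a face and $L$ is a local system on $\overline\fT_F$. Define $\cS_0\subset\cS(U,\Fp)$ in the same way, using $p$-Kummer local systems on the $\overline U_F$. Both subcategories also contain the objects $j_{F!}j_F^*i_{F*}L$. To see this, use the \v Cech resolution for the covering of the boundary of a closed stratum by smaller closed strata.

\begin{proposition}\label{prop:gens}
The functor $T$ restricts to an equivalence $\cC_0\to\cS_0$.
\end{proposition}

\begin{proof}
The generators correspond by Lemma \ref{lem:lisse}. It remains to compare $\RHom(i_{F*}L,i_{G*}L')$ on the two sides. If $G\subset F$, this is an $\RHom$ between local systems on the closed stratum of $G$, and Lemma \ref{lem:lisse} applies again.

Otherwise, the restriction of $i_{F*}L$ to that closed stratum is an iterated extension of extensions by zero from the strata of faces $H\subset F\cap G\subsetneq G$. Then both sides vanish, by Lemma \ref{lem:cryspure} and Lemma \ref{lem:etpure}(1).
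\end{proof}

\subsection{Constructibility and tameness}

We first describe the passage to level $N$. The rings $S$ and $\oW$ are both henselian over $S/J$. So in (b) we may require $\lambda$ and $\mu$ to be $1$ in $S/J$, and such units have unique $N$th roots of the same kind. It follows that the fiber of $\fT_N\to\fT$ over a point is corepresented by the finite $S$-algebra
\[S_N=S\otimes_{k[P]}k(\mu_N)[\tfrac1NP].\]
For the same reason, the \v Cech nerve at level $N$ is $(S^\bullet)_N$. Thus $T$ commutes with pullback $\rho^*$ to level $N$. It also commutes with the Galois group
\[\Sigma=\Hom(P^{\gp},\mu_N)\rtimes\operatorname{Gal}(k(\mu_N)/k)\]
of $U_N\to U$.

\begin{proposition}\label{prop:tame}
\begin{enumerate}
\item If $\cL\in\cS(U,\Fp)$, then $\rho^*\cL$ lies in $\cS_0$ at every sufficiently divisible level $N$.
\item If $\cF\in\cC^\bullet$, then $T\cF\in\cS(U,\Fp)$, and $\rho^*\cF$ lies in $\cC_0$ at every sufficiently divisible level $N$.
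\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:etpure}(2), by passing to cohomology sheaves and filtering by strata. In (2) we may likewise assume that $\cF$ is a sheaf.

\emph{Step 1: $\cF$ is lisse on strata.} Since $[\epsilon]^p\equiv1\pmod\xi$, each $\gamma\colon P^{\gp}\to\Z$ defines an automorphism $\chi^m\mapsto\epsilon^{p\gamma(m)}\chi^m$ of $s_0$, and hence of $s^0$. The descent datum gives $\gamma^*\cF\simeq\cF$ on $Z^0$. So the locus in $Z^0_F$ where $\cF|_{Z^0_F}$ is not lisse is closed, nowhere dense and stable under all $\gamma$.

Suppose this locus has a closed point $z$. A basis of $F^{\gp}$ extends to a basis of $P^{\gp}$, and it gives analytic coordinates near $z$ after extending scalars to the residue field of $z$. In these coordinates the orbit of $z$ is a product of infinite sets, each accumulating at the corresponding coordinate of $z$. A convergent power series vanishing on such a product is zero. So the locus contains a neighborhood of $z$, which is a contradiction.

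Thus $\cF$ is lisse on each $Z^0_F$, and $T\cF$ is lisse on each $U_F$. It is $p$-Kummer because its pullback to $U_\infty$ comes from the \'etale site. Hence $T\cF\in\cS(U,\Fp)$.

\emph{Step 2: comparison with a generator.} It now suffices to treat $j_{F!}j_F^*\cF$ for each face $F$. Pass to a sufficiently divisible level $N$, which we drop from the notation. By Lemmas \ref{lem:etpure}(2) and \ref{lem:lisse}, there are a local system $L$ on $\overline\fT_F$ and an isomorphism $\alpha\colon T\cF|_{U_F}\simeq TL|_{U_F}$.

By Proposition \ref{prop:chart}(2) and tilting, $\alpha$ gives an isomorphism between $\cF$ and $L$ on the analytification of $Z^0_F$. Normalize $\overline Z{}^0_F$ in the finite \'etale $Z_F^0$-schemes which represent these two local systems. The results are finite normal covers of a normal affinoid. By the full faithfulness recalled above, which holds in characteristic $p$, the isomorphism extends to these covers. It is therefore algebraic, and we obtain $\alpha^0\colon\cF|_{Z^0_F}\simeq L|_{Z^0_F}$.

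\emph{Step 3: compatibility with descent data.} The two pullbacks of $\alpha^0$ to $Z^1_F$ agree at all analytic points, because $\alpha$ is defined on $U_F$. The locus where they differ is open and closed, so it is given by an idempotent $e$. We must show that $e=0$.

Write $\overline Z{}^q_F=\Spec B^q_F$ and $Z_F^0=\Spec B^0_F[1/g]$. For large $v$, the affinoid subdomain with ring $B'=B_F^0\langle\pi^v/g\rangle$ meets every irreducible component. Since $B^0_F$ is reduced, $B^0_F\to B'$ is then injective. By Proposition \ref{prop:chart}(1), $B^1_F$ has an orthonormal basis over $B^0_F$. Therefore
\[B^1_F[1/g]\longrightarrow B^1_F\,\widehat\otimes_{B^0_F}\,B'\]
is injective. In the Banach ring on the right, $e$ is an idempotent which vanishes at every analytic point, so it is zero.

Hence $j_{F!}j_F^*\cF\simeq j_{F!}j_F^*i_{F*}L$ in $\cC^\bullet$, and the latter lies in $\cC_0$.
\end{proof}

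\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
The group $\Sigma$ acts transitively on the geometric fibers of the finite map $\rho\colon Z_{S_N}\to Z_S$, with stabilizers of order prime to $p$. Let $\cF'$ be a $\Sigma$-equivariant constructible complex upstairs. By Shapiro's lemma, the stalks of $(\rho_*\cF')^{h\Sigma}$ are the invariants of the stabilizers on the stalks of $\cF'$. So this right adjoint of $\rho^*$ preserves $D^b_c$, commutes with base change, and is left inverse to $\rho^*$. In particular, for $\cF_1,\cF_2\in\cC^\bullet$,
\[\RHom(\cF_1,\cF_2)=\RHom(\rho^*\cF_1,\rho^*\cF_2)^{h\Sigma}.\]
The same formula holds on $U$, since $U_N\to U$ is a Kummer-\'etale $\Sigma$-torsor. By Propositions \ref{prop:tame}(2) and \ref{prop:gens}, $T$ is therefore fully faithful on $\cC^\bullet$.

It remains to show that each $\cL\in\cS(U,\Fp)$ comes from $\cC(\fT)$. By Propositions \ref{prop:tame}(1) and \ref{prop:gens}, for some $N$ we have $\rho^*\cL\simeq T\cF'$ equivariantly, with $\cF'\in\cC(\fT_N)^{h\Sigma}$. Put $\cF=(\rho_*\cF')^{h\Sigma}$, formed separately at each point of $\fT$. By the first paragraph, $\cF\in\cC(\fT)$.

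On stalks, the counit $\rho^*\cF\to\cF'$ is the inclusion of the invariants of the stabilizers. At analytic points of the chart these stabilizers are quotients of prime-to-$p$ log inertia groups. They act trivially because $\cL$ is $p$-Kummer. So the counit induces an equivariant isomorphism $\rho^*T\cF\simeq\rho^*\cL$, and $T\cF\simeq\cL$.
\end{proof}

\begin{theorem}\label{thm:main}
If $Y$ is log smooth, then $T_{\et}\colon D_{\fgu}(X)^{\op}\to\cS(Y,\Z_p)$ is a symmetric monoidal equivalence.
\end{theorem}

\begin{proof}
By Definition \ref{def:fgu} and \'etale descent on $Y$, we may assume that $X$ is small. By Theorem \ref{thm:BL} and Lemma \ref{lem:nak}, it suffices to show that $T$ is an equivalence $\cC(X^\Prism)\to\cS(Y,\Fp)$. By Proposition \ref{prop:model} and Lemma \ref{lem:tau}, we may assume that $X$ is $p$-torsionfree.

Proposition \ref{prop:retract} now makes $X$ a strict retract of some $\Spf Q_l$. Strict pullback preserves the categories $\cS$ and commutes with $T$. So $T$ lands in $\cS(Y,\Fp)$, and the functor for $X$ is a retract of the functor for $\Spf Q_l$. The latter is an equivalence by \eqref{eq:tube} and Theorem \ref{thm:tube}.
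\end{proof}

We turn to $t$-structures. As in \cite{Pen}, a crystal is connective for the standard $t$-structure if all of its values are connective. Recall from \cite[Definition 5.30]{Pen} that $\cL\in{}^pD^{\le0}$ if $\cL$ lies in degrees $\le-\dim Y'$ on each stratum $Y'$. Recall also that $\cL\in{}^{p^+}D^{\ge0}$ if $\cL\dq p\in{}^pD^{\ge0}$.

\begin{proposition}\label{prop:perverse}
Suppose that $Y$ is smooth of pure dimension, with log structure given by a normal crossings divisor. Then $\cE\in D_{\fgu}(X)$ is connective if and only if $T_{\et}(\cE)[\dim Y]\in{}^{p^+}D^{\ge0}$.
\end{proposition}

\begin{proof}
Both conditions can be tested modulo $p$, so we use $\Fp$-coefficients. Connectivity of a finitely generated unit complex is unaffected by perfection. Indeed, if its top cohomology group dies in the perfection, then it is killed by a power of $\phi$, and so it is zero because it is unit.

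Let $\mathcal D^{\le0}$ be the connective crystals. Let $\mathcal D^{\ge0}$ consist of those $\cE$ for which $T_{\et}(\cE)$ lies in degrees $\le a$ on the stratum of rank $a$, for every $a$. The second class corresponds to ${}^pD^{\le0}$ under $T_{\et}[\dim Y]$. So it suffices to show that these two classes form a $t$-structure. Both are preserved by strict pullback, so this assertion passes to limits and to retracts. We may therefore work on a tube $U$ which maps strictly to $Y$.

Then $P/F$ is free whenever $U_F$ is nonempty. Hence $B^0$ is regular, and $Z^0_F$ has codimension equal to the rank of $P/F$. Over a regular ring, truncations of finitely generated unit complexes are finitely generated unit \cite[Proposition 11.3.9]{BL1}. The maps $B^0\to B^q$ are flat. So by Theorem \ref{thm:tube}, truncating the value $M$ on $B^0$ defines a $t$-structure on crystals.

The value of a crystal at any point is, as a module, a retract of a base change of $M$. So the connective part of this $t$-structure is $\mathcal D^{\le0}$. Next, $M$ lies in degrees $\ge0$ if and only if, for every $z\in Z^0$, so does
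\[\RHom_{B^0_z}(\kappa(z),M_z)\simeq M\otimes^L\kappa(z)[-\operatorname{codim}z].\]
Over a geometric point $\bar z$ above $z$, the fiber of $M$ is dual to $\Sol(M)_{\bar z}\otimes\kappa(\bar z)$. So the condition says that $\Sol(M)_{\bar z}$ lies in degrees $\le\operatorname{codim}z$ for all $z$. Since $\Sol(M)$ is lisse on strata, this is the condition defining $\mathcal D^{\ge0}$.
\end{proof}

\section{Failure without log smoothness}\label{sec:counter}

The schemes $Z_S$ can meet strata which are empty in the generic fiber.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $c_0,c_1,\dots$ be the Witt components of $\xi^{-1}\in W(k((\pi)))$, so that $c_0=\pi^{1-p}$. Let $S$ be the $\pi$-adic completion of
\[S'=k[[\pi]]\bigl[c_iy^{p^i}:i\ge0\bigr]\subset k((\pi))[y].\]
The ring $S'$ is graded by degree in $y$. Each graded piece is a nonzero finitely generated $k[[\pi]]$-submodule of a line, and so is free of rank one. Hence $S$ is $\pi$-torsionfree and contains $S'$, and $y$ is not nilpotent in $B_S$. By construction, $[y]=\xi\cdot(c_iy^{p^i})_i$ lies in $\xi W(S)$.

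In the first example, $X\subset\A_{\N}$ is cut out by $\chi^1$. The data $d=\xi$, $\lambda=1$ and $t_1=y$ therefore define a point of $X^\Prism(S)$. Take $F=\N$.

In the second example, $X\subset\A_{\N^2}$ is cut out by $\chi^{e_1}-\chi^{e_2}$. We obtain a point by taking $d=\xi$, $\lambda=1$ and $(t_{e_1},t_{e_2})=(0,y)$. Take $F=\N e_2$.

In both cases $Z_{S,F}=\Spec B_S[1/y]$ is nonempty, while $Y_F$ is empty. The sheaves $j_{F!}\Z_p$ form an object of $\cC(X^\Prism,\Z_p)$. It is nonzero at the point just constructed, and its realization is the extension by zero from $Y_F$, which is zero.
\end{proof}

\appendix
\section{The log prismatic site}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:B}]
On a fixed prism, finitely generated unit complexes do not see the solid structure \cite[Lemma 4.2]{Pen}. So the site-theoretic category is the limit of $D_{\fgu}(A[1/I]^\wedge_p)$ over orientable bounded strict log prisms $(A,I)$ over $X$. We compute this limit and ours with the same \v Cech nerve.

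A \emph{rigidification} of such a log prism is a generator $d$ of $I$ together with a lift of the chart to the log structure of $A$. Lifts exist because $P^{\gp}$ is free; see \cite[Lemma 3.8]{Kos}. Two rigidifications differ by multiplying $d$ by a unit $u$ and the lift of each $e_j$ by a factor $1+dv_j$. Hence a rigidified log prism is a bounded prism with a $\delta$-map from
\[A^0=W\{d,\delta(d)^{-1}\}[P]\{y_1,\dots,y_n\}\Bigl\{\frac{f_1}d,\dots,\frac{f_c}d\Bigr\}^\wedge_{(p,d)}.\]
Here the $y_j=\delta_{\log}(e_j)$ are free $\delta$-variables, $1+p\delta_{\log}$ is a homomorphism on $P^{\gp}$, and $\delta(\chi^m)=\chi^{pm}\delta_{\log}(m)$.

By the regularity hypothesis and \cite[Proposition 3.13]{BS1}, this envelope agrees with the derived one, and $(p,d)$ is a regular sequence on it. So $A^0$ is a weakly initial bounded log prism. Its $(q+1)$-fold coproduct $A^q$ is obtained by freely adjoining $q$ copies of the $\delta$-variables $u^{\pm1},v_1,\dots,v_n$ and completing. The site-theoretic category is therefore $\lim_qD_{\fgu}(A^q[1/d]^\wedge_p)$, and these rings are $p$-torsionfree.

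Now rigidify a point $s\in X^\Prism(S)$ by choosing $d$ and a lift of $\lambda$ to $W(S)^\times$. Using the action in (b), we can normalize uniquely so that this lift takes values in $1+\mathsf VW(S)$. The map
\[1+\mathsf VW(S)\longrightarrow W(S),\qquad\lambda\longmapsto\delta(\lambda)/\lambda^p\]
is bijective, as one sees by solving for the coordinates of $\lambda$ recursively. So $t$ and $\lambda$ are equivalent to $t$ and the elements $y_j=\delta(\lambda_{e_j})/\lambda_{e_j}^p$. Since the $f_i$ form a regular sequence, the datum (c) is a choice of $z_i\in W(S)$ with $x(f_i)=dz_i$.

Thus rigidified points over $S$ are the $\delta$-maps $A^0\to W(S)$ whose reduction sends $d$ to a generator of $J$. Equivalently, they are the maps of test rings $A^0/p\to S$. Two rigidifications of a point again differ by a unique tuple $(u,v_1,\dots,v_n)$. So $A^\bullet/p$ is the \v Cech nerve of a weakly initial point, and
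\[D_{\fgu}(X)=\lim_qD_{\fgu}\bigl(W((A^q/p)[1/d]_{\perf})\bigr).\]
The two limits agree term by term, by Theorem \ref{thm:BL}.
\end{proof}

\end{document}
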